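\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{mytheorem}[1]
  {\par\addvspace{\smallskipamount}\noindent\textbf{#1.}\ \em\ignorespaces}
  {\par\addvspace{\smallskipamount}}

\def\Z{\mathbb Z}
\def\NC{\mathrm{NC}}
\def\tw{\operatorname{tw}}
\let\le\leqslant
\let\ge\geqslant
\let\pre\preccurlyeq

\begin{document}

\title[A parallel approach to the reducibility problem]
{A parallel approach to the reducibility problem\\ and to Garside normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an oriented surface of finite type with at least one puncture,
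and let a mapping class of $S$ be given as a word in generators.
We show that its Nielsen--Thurston type, and a reduction system if it is
reducible and non-periodic, can be computed in $\NC$, that is,
deterministically in polylogarithmic time on polynomially many processors.
The genus and the number of punctures are part of the input.

We also show that the Birman--Ko--Lee normal form of a braid,
the associated lattice operations, and an element of the super summit set
can be computed in $\NC$, with the braid index part of the input.
Both results come from a parallel algorithm which pulls tight the image
of an arc system, although that image may be exponentially long.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a connected oriented surface of genus $g$ with $p\ge1$ punctures,
where $3g-3+p\ge1$. A \emph{reduction system} of a mapping class $x$ is a
nonempty $x$-invariant family of disjoint essential curves, up to isotopy.
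The \emph{reducibility problem} asks whether $x$ is periodic, pseudo-Anosov
or neither, and for a reduction system in the last case.
For the sphere with $n+1$ punctures it includes the reducibility problem
in the braid group $B_n$. We solve it in polylogarithmic parallel time,
by one algorithm for all $g$ and $p$.

\subsection{Motivation and earlier work}
The classical solutions are the train track algorithm~\cite{BH95} and, for
braids, the algorithm of Benardete, Guti\'errez and Nitecki~\cite{BGN95}.
The first handles a graph map whose length can be exponential in the length
of the word. The second searches a whole super summit set.
E.-K.~Lee and S.-J.~Lee~\cite{LL08} set out to avoid both costs.
They showed that, for a large class of reducible braids, any one element of the
ultra summit set displays a reduction system.

Efficient sequential algorithms came later. Gonz\'alez-Meneses and
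Wiest~\cite{GW11} continued the Garside-theoretic approach, and
Calvez~\cite{Cal14} obtained quadratic time for each fixed braid index.
On a fixed surface, Bell and Webb~\cite{BW16} compute the type and the canonical
reduction system in polynomial time; see also~\cite{MSTY24}.
Baroni~\cite{Bar24} decides the type in time polynomial in both the word length
and the complexity of the surface.

It is natural to ask whether the problem is inherently sequential.
The same question arises for the normal forms of Garside theory, whose usual
computation sweeps through the word once for each letter.
The word problem in braid groups can be solved in parallel because these groups
are linear~\cite{Big01,Kra02}, but a matrix does not display the factors of the
normal form. Elder and Kalka~\cite{EK13} compute normal forms in logarithmic
space for a special class of Garside groups, which includes $B_3$.

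Long simple curves can be stored as straight-line programs and manipulated in
polynomial time~\cite{SSS08,Sch08}; related methods are
in~\cite{AHT06,EN13,Dyn22,Lac24}. For general programs, however, the basic
operations cannot be parallelized unless $\mathrm P=\NC$.
Reading the letter in a given position is P-complete~\cite{LiL06}, and so is
deciding whether a compressed word freely reduces to the empty
word~\cite{Loh06}. We therefore have to use the fact that the curves are simple.

\subsection{Our results}
We first fix the terms used in the statements.
\begin{itemize}
\item A problem is in $\NC$ if it is solved by a logspace-uniform family of
Boolean circuits of polynomial size and polylogarithmic depth.
Such a problem can be solved in polynomial time, and also in polylogarithmic space.

\item A mapping class is given by an ideal triangulation $b$ of $S$ and a product
$x=x_1\cdots x_\ell$. Each $x_i$ is described by a drawing of $x_ib$ on top of $b$,
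with the edges labelled and oriented and all crossing points listed.
Words in the Artin generators, or in the standard Dehn twists and half twists,
are inputs of this kind. The size of the input accounts for both $S$ and $\ell$.

\item The \emph{dual Garside structure} of $B_n$ is the one of Birman, Ko and
Lee~\cite{BKL98}. It has a left normal form, a gcd $\wedge$, a lcm $\vee$ and
super summit sets.
\end{itemize}

The main result is the following.

\begin{mytheorem}{Theorem~\ref{thm:main}}
There is an $\NC$ algorithm which, given a punctured surface and a mapping class
$x$, decides whether $x$ is periodic, pseudo-Anosov or neither.
In the last case it returns the normal coordinates of a reduction system of $x$
which contains the canonical reduction system.
\end{mytheorem}

For braids, the same method parallelizes Garside theory itself.

\begin{mytheorem}{Theorem~\ref{thm:nf} and Corollary~\ref{cor:sss}}
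In the dual Garside structure, the left normal form of a braid, the gcd and
the lcm of two braids, and a super summit conjugate of a braid together with a
conjugator can be computed in $\NC$. The braid index is part of the input.
\end{mytheorem}

Both rest on Theorem~\ref{thm:chain}, which computes in $\NC$ a straight-line
program for the \emph{reduced} sequence of crossings of each arc of $xb$ with $b$.
In particular, the word problem for mapping class groups of surfaces with boundary
is in $\NC$, uniformly in the surface (Corollary~\ref{cor:word}).
No linear representation is used. We do not treat closed surfaces or the
normal form by permutation braids, and we make no attempt to optimize exponents.

The proofs run as follows.
\begin{itemize}
\item The strands of an arc system which follow a given route form an interval.
As the route is extended, this interval shrinks only polynomially many times,
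and the moments when it shrinks can all be found at once.

\item This lets us invert and compose compressed descriptions of one arc system
relative to another. The size of the inverse does not depend on the size of the
program we started from. Hence a product of $\ell$ generators can be evaluated in
$O(\log\ell)$ rounds without the programs growing.

\item A gcd of braids is an intersection of two subsurfaces in an infinite cyclic
cover. Only polynomially many of its corners matter.

\item Surgery of $b$ along an arc of $x^Nb$ passes through polynomially many arc
systems. For a suitable small $N$, each canonical reduction curve can be read off
from these systems.
\end{itemize}

Several ingredients have predecessors. The bands of \S3 are rectangles in
Guirardel's core~\cite{Gui05}, and the ones we tabulate are the analogue of the
empty rectangles in~\cite{Gue16}. The cover in \S4 is behind the wall crossing
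labels of Ito and Wiest~\cite{IW15}, and cutting and pasting in such a cover goes
back to Kakimizu~\cite{Kak92}. The surgery of \S5 is Hatcher's~\cite{Hat91}. We
organize it by Rauzy induction~\cite{Rau79}, and count its steps with a potential
of the kind used by Erickson and Nayyeri~\cite{EN13}. That a path through the
curve graph reveals subsurfaces with large projections is a principle of Masur and
Minsky~\cite{MM00}, applied to reducibility in~\cite{BW16}.

\subsection{Organization}
Section~2 contains the facts on parallel computation that we need.
In \S3 we pull arc systems tight, and in \S4 we deduce the results on normal forms.
Section~5 treats surgery along an arc. Theorem~\ref{thm:main} is proved in \S6,
using a proposition whose proof occupies \S7.

\section{Straight-line programs and parallel algorithms}
The following are in $\NC$: integer arithmetic, sorting, reachability, counting
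paths and finding paths of least weight in acyclic graphs with binary
weights~\cite{KR90}, and free reduction of explicitly written words~\cite{EEO13}.
We may run polynomially many $\NC$ algorithms side by side. We may also iterate
for logarithmically many rounds, provided that the size of the data stays below a
fixed polynomial.

A \emph{straight-line program}, or simply a \emph{program}, is a finite set of
variables, each with one rule $X\to\text{letter}$ or $X\to YZ$, such that the graph
of the rules is acyclic. We identify a variable with the word it produces.
Longer right-hand sides, empty words and reversed words can be eliminated in $\NC$,
so we use them freely. A path from $X$ to $Y$ in the graph determines an
\emph{occurrence} of $Y$ in $X$. A path from $X$ to a letter is the \emph{address}
of a position in $X$. From two addresses one writes down a program for the factor
between them.

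Let $u$ and $d$ be integer weights on the letters, where $u$ may take the value
$+\infty$. For each variable $X=\tau_1\cdots\tau_r$ we can compute in $\NC$
\begin{equation}\label{eq:min}
\sum_{i\le r}d(\tau_i)\qquad\text{and}\qquad
\min_k\Bigl(u(\tau_k)+\sum_{i<k}d(\tau_i)\Bigr),
\end{equation}
together with an address where the minimum is attained. The first quantity is
found by counting paths, and then the second is the least weight of a path.

\begin{lemma}\label{lem:list}
Suppose that in each variable of a program at most $R$ positions are
\emph{marked}, where $R$ is polynomial in the size of the input. Assume that
\begin{enumerate}
\item[(i)] a marked position of $X$ which lies in an occurrence of $Y$ is marked
in $Y$;
\item[(ii)] one can test in $\NC$ whether a given occurrence in $X$ contains a
marked position of $X$.
\end{enumerate}
Then the addresses of all marked positions can be listed in $\NC$.
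\end{lemma}

\begin{proof}
Call a path from $X$ good if its occurrence contains a marked position of $X$.
By (i), subpaths of good paths are good. Distinct paths from $X$ to $Y$ give
disjoint occurrences, so at most $R$ of them are good.
Given all good paths of length at most $2^j$, concatenate them in pairs, test the
results by (ii), and remove duplicates. This gives all good paths of length at most
$2^{j+1}$. Logarithmically many rounds suffice.
\end{proof}

For example, if the $d$-weights of all factors of a word are polynomially bounded,
we can list the positions where the partial sum reaches a new maximum or minimum.

\section{Words of one cut system in another}\label{sec:core}
Let $\Sigma$ be a compact connected oriented surface with $\partial\Sigma\ne\emptyset$
and $\chi(\Sigma)<0$. In this section homotopies fix endpoints.

\begin{definition}
A \emph{cut system} is a finite family of disjoint, oriented, properly embedded
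arcs which cuts $\Sigma$ into disks, called its \emph{polygons}.
Parallel arcs and inessential arcs are allowed.
The \emph{word} of a path in a cut system $b$ is the freely reduced sequence of
its signed crossings with $b$.
A \emph{chain} is a sequence $b_0,\ldots,b_r$ of cut systems with distinct
endpoints, given by the order of all the endpoints on $\partial\Sigma$ and a
drawing of each $b_i\cup b_{i+1}$ with all crossing points listed.
\end{definition}

Let $a$ and $b$ be cut systems, drawn without bigons. Their lifts to the universal
cover cross at most once, and the crossing sequences along $a$ and along $b$ are
reduced. The \emph{sides} of a polygon of $b$ are its copies of arcs of $b$, and
small boundary intervals around the endpoints of the other paths under
consideration. A \emph{turn} is an ordered pair of distinct sides of one polygon.
A \emph{route} is a sequence of turns, each starting at the side glued to the one
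where the previous turn ends. The word of a path with given endpoints is equivalent
to a route, and programs for the two are converted into each other in $\NC$.

A \emph{strand} of a route $z$ is a subarc of $a$, with either orientation, which
makes exactly the turns of $z$. The strands of $z$ are parallel and adjacent.
They form the \emph{band} $B(z)$, and their number is its \emph{width}.
The \emph{label} of the band is the word in $a$ read by crossing it from left to
right. We say that $a$ is \emph{$K$-free} relative to $b$ if $B(z^K)=\emptyset$
whenever $z$ is nonempty and $z^K$ is a route.
Throughout, $q$ is the number of turns and $m=|a\cap b|+2$.

\begin{lemma}\label{lem:twist}
Any two systems $a,b$ in a chain are $K$-free relative to each other, where $K$ and
$\log m$ are bounded by a fixed polynomial in the size of the chain.
\end{lemma}

\begin{proof}
Two chords of a polygon can be drawn with at most one crossing. Hence any three cut
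systems satisfy $|a\cap c|\le(|a\cap b|+|a|)(|b\cap c|+|c|)$, where $|a|$ is the
number of arcs of $a$. Induction along the chain bounds $\log m$.

Let the chain have $r$ steps, with at most $M$ crossings in each drawing.
A strand of $z^K$ gives a lift $\alpha$ of an arc of $a$ which crosses
$\beta,\varphi\beta,\ldots,\varphi^K\beta$, where $\varphi\ne1$ is a deck
transformation and $\beta$ is a lift of an arc of $b$ separating the two fixed
points of $\varphi$. These points cut the boundary circle of the compactified
universal cover into two lines. Identify each line with $\mathbb R$ so that
$\varphi$ acts by $+1$.

If both ends of $\alpha$ lie on one line, they are less than $1$ apart, because
$\alpha$ misses $\varphi\alpha$. Then $\alpha$ crosses at most one translate of
$\beta$. So $\alpha$ also separates the fixed points.

For a separating lift $e$ with ends $u,v$ on the two lines, put $\tw(e)=v-u$.
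The ends of $e$ and $\varphi^ke'$ are linked exactly when $k$ lies between $u-u'$
and $v-v'$. The number of such $k$ differs from $|\tw(e)-\tw(e')|$ by at most $1$.
Every cut system has a separating lift, and for consecutive systems there are at
most $M$ such $k$. Thus $|\tw(\alpha)-\tw(\beta)|\le r(M+1)$, and $K\le r(M+1)$.
\end{proof}

Until Theorem~\ref{thm:chain}, we are given a program for the words of $a$ in $b$,
and a number $K$, in unary, such that $a$ is $K$-free relative to $b$.

On each side, number the points of $a$ from left to right, as seen in the direction
of travel. The strands of a turn $\tau$ start in an interval of numbers, and making
the turn adds a constant $d(\tau)$ to the number. These intervals and constants are
determined by the polygons and by how often each turn is made. The band of a route
is an intersection of translates of these intervals. By \eqref{eq:min} it can be
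computed in $\NC$ from a program for the route.

A position $k$ in a route $\tau_1\tau_2\cdots$ is an \emph{event} if some strand of
$\tau_1\cdots\tau_{k-1}$ does not continue with $\tau_k$. For $k=1$ this refers to
the points of $a$ on the initial side.

\begin{lemma}\label{lem:events}
Every route has at most $R=1+2qK(1+\log_2m)$ events. They can be listed in $\NC$
from a program for the route.
\end{lemma}

\begin{proof}
At most one event empties the band. At each other event the band loses strands on
the right or on the left. Fix a turn $\tau$ and a power of two $w$. Consider the
events with turn $\tau$ at which strands are lost on the right, and after which the
width lies in $[w,2w)$. After such an event, the rightmost strand of the band is the
rightmost strand of $B(\tau)$.

Let $k<k'$ be two of these events. Let $\delta\ge1$ be the number of strands lost on
the right at positions in $(k,k']$, and let $w'\ge w$ be the width after $k'$.
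Number $B(\tau)$ from the right. The route $z=\tau_k\cdots\tau_{k'-1}$ carries
strand $j$ to strand $j-\delta$ for $\delta<j\le\delta+w'$. So strand $\delta+w'$
follows $z$ at least $w'/\delta$ times, and therefore $\delta>w/K$.
Fewer than $w$ strands are lost between the first and the last of these events,
so there are at most $K$ of them. The bound follows.

An event of a route is an event of every factor containing it. An occurrence contains
an event if and only if the width before it differs from the width after it.
Hence Lemma~\ref{lem:list} applies.
\end{proof}

For a turn $\tau$ with $B(\tau)\ne\emptyset$, let $s_\tau$ be its leftmost strand.
We call the $s_\tau$ the \emph{extreme segments}. The number of a point along an arc
of $a$ is a partial sum of the constants $d$, so \eqref{eq:min} gives the address
of each extreme segment.

\begin{proposition}\label{prop:invert}
One can compute in $\NC$ a program $\mathcal T$, whose size is bounded by a
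polynomial in $q$, $K$ and $\log m$ alone, with the following properties.
\begin{enumerate}
\item[(i)] The label of every nonempty band $B(z)$ is a variable of $\mathcal T$,
which can be found in $\NC$ from a program for $z$.
\item[(ii)] The words of the arcs of $b$ in $a$ are variables of $\mathcal T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $(\tau,w)$ a \emph{key} if $w$ is the width of the band of a subarc of $a$
which begins or ends with $s_\tau$. Apply Lemma~\ref{lem:events} to the arc through
$s_\tau$, followed forwards and backwards from there. We find that there are at most
$q(2R+1)$ keys, and we can list them, each with a witnessing subarc.
The variable $(\tau,w)$ is to produce the label of the $w$ leftmost strands of
$B(\tau)$.

Let $B(z)$ be nonempty, of width $w$. It is an intersection of intervals, so its
leftmost strand contains an extreme segment $s_\tau$ at some turn of $z$, and its
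rightmost strand is rightmost at some turn of $z$. The factor of $z$ between these
two turns, inclusive, has a band of width $w$. Thus $(\tau,w)$ is a key and has the
same label as $B(z)$. We find it by \eqref{eq:min}.

It remains to give the rules. If $w=1$, the label is one letter, known from the
address of $s_\tau$. If $w>1$, extend the witnessing subarc forwards until just
before the next event, and let $z'$ be its route. Such an event exists, since a side
around an endpoint contains only one point of $a$. The band $B(z')$ has the required
label. It is divided among the bands $B(z'\tau')$, at least two of which are
nonempty. Their keys have smaller widths, and their product from left to right is
the rule for $(\tau,w)$. All these rules are found independently.

Finally, the word of an arc of $b$ is the product of the labels of the turns which
start at one of its two sides.
\end{proof}

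\begin{proposition}\label{prop:compose}
Let $c$ be a path, not necessarily simple, with endpoints in
$\partial\Sigma\setminus(a\cup b)$. From a program for its word in $b$, one can
compute in $\NC$ a program for its word in $a$.
\end{proposition}

\begin{proof}
Let $T$ be the tree dual to the lifts of $a$. Lift the route of $c$, and let
$s_0,\ldots,s_r$ be the sides it meets. The lifts of $a$ crossing $s_j$ form a
segment $S_j$ of $T$, possibly a single vertex. We want the label of the geodesic
between the vertices $S_0$ and $S_r$. Let $i<j<k$. Then $s_j$ separates $s_i$ from
$s_k$, and a lift of $a$ which misses $s_j$ stays on one side of it. Therefore
\begin{equation}\label{eq:convex}
\text{an edge not in $S_j$ has $S_j$ and at least one of $S_i,S_k$ on the same side.}
\end{equation}

Let a variable $X$ occur between $s_i$ and $s_k$. Let $W_X$ be the label of the path
formed by the edges which separate $S_i$ from $S_k$. Let $I_X\subset S_i$ and
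$J_X\subset S_k$ be the nearest point projections of these segments to each other.
We record them as intervals, numbering the vertices from left to right.
All three depend only on $X$. If $B(X)\ne\emptyset$, then $I_X$ and $J_X$ are the two
ends of this band, and $W_X$ is empty. Otherwise $I_X$ and $J_X$ are vertices.
If $X$ is a single turn, they are read off in its polygon. In this case $W_X$ is the
product of the labels, suitably oriented, of the turns separating its two sides.

Let $X\to YZ$, with middle side $s_j$. By \eqref{eq:convex}, an edge of $S_k$ which
is not in $S_j$ has $S_i$ and $S_j$ on the same side. Hence projecting $S_i$ to $S_k$
is the same as projecting it first to $S_j$ and then to $S_k$.
If $B(Z)=\emptyset$, we get $J_X=J_Z$. Otherwise $J_X$ is the image of $J_Y$ under a
map
$$u\longmapsto\min(\max(u+d,L),U)$$
determined by $B(Z)$. In either case $J_X$ depends on only one of $J_Y,J_Z$, in a
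known way. Maps of this form are closed under composition, so pointer jumping
computes all $J_X$ in $\NC$. The $I_X$ are computed symmetrically.

By \eqref{eq:convex} again, the edges outside $S_j$ which separate $S_i$ from $S_k$
are those separating $S_i$ from $S_j$ and those separating $S_j$ from $S_k$, and no
edge is of both kinds. Thus
\begin{equation}\label{eq:rule}
W_X=W_Y\,M_X\,W_Z,
\end{equation}
where $M_X$ is the label of the part of $S_j$ leading from $J_Y$ to $I_Z$.
It is empty if these intervals meet.

A lift of $a$ which contributes to $M_X$ crosses neither $s_i$ nor $s_k$. So it
contains a strand of a route $\tau'yz\tau''$, where $y$ is the longest suffix of $Y$
and $z$ the longest prefix of $Z$ that it follows. Here $z$ stops just before an event
of $Z$, and $y$ is determined in the same way by an event of the reverse of $Y$.
All strands of $\tau'yz\tau''$ join and leave the route of $c$ through the same
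sides, so all of them separate $s_i$ from $s_k$. Hence the part of $S_j$ in question
is a disjoint union of such bands.

By Lemma~\ref{lem:events} there are at most $q^2R^2$ of these routes, and we can
write programs for them. Keep those whose bands lie between $J_Y$ and $I_Z$, and sort
them. Proposition~\ref{prop:invert}~(i) now expresses $M_X$ as a product of variables
of $\mathcal T$ or their inverses. The rules \eqref{eq:rule} complete the program.
\end{proof}

\begin{theorem}\label{thm:chain}
Given a chain $b_0,\ldots,b_r$, one can compute in $\NC$ programs for the words of
$b_r$ in $b_0$ and of $b_0$ in $b_r$. The surface is part of the input.
\end{theorem}

\begin{proof}
For consecutive systems, freely reduce the crossing sequences in the drawing.
Suppose that the problem is solved for $(b_i,b_j)$ and for $(b_j,b_k)$.
Proposition~\ref{prop:compose}, with $a=b_i$ and $b=b_j$, gives a program for $b_k$
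in $b_i$. Apply Proposition~\ref{prop:invert} to obtain a program for $b_i$ in $b_k$,
and apply it again to obtain a new program for $b_k$ in $b_i$.
By Lemma~\ref{lem:twist}, the sizes of these two programs are bounded by a polynomial
in the size of the chain, the same in every round. Merging intervals along a balanced
binary tree takes $\lceil\log_2r\rceil$ rounds.
\end{proof}

Let $x=x_1\cdots x_\ell$, where the homeomorphisms $x_i$ permute the endpoints of $b$
and are given by drawings. The systems $x_1\cdots x_ib$, with their endpoints displaced
by $i\varepsilon$ along $\partial\Sigma$, form a chain from $b$ to a slightly displaced
copy of $xb$.

\begin{corollary}\label{cor:word}
The word problem for the mapping class group of $\Sigma$ relative to $\partial\Sigma$
is in $\NC$, with $\Sigma$ part of the input.
\end{corollary}

\begin{proof}
The class $x$ is trivial if and only if the displaced copies of $xb$ and $b$ have the
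same words in $b$. The latter words have length at most one, so it suffices to count
letters.
\end{proof}

\section{Normal forms in braid groups}
Let $\Sigma$ be a disk with $n\ge2$ holes at the vertices of a regular polygon.
The Garside element $\delta$ of the dual structure moves each hole to the next one.
The \emph{simple} elements do the same within each block of a noncrossing partition of
the holes. They are counted by the $n$-th Catalan number, include the Artin generators,
and induce distinct permutations~\cite{BKL98,BDM02}. We write $x\pre y$ if $x^{-1}y$ is
a product of simple elements. This is a lattice order on $B_n$.

If $x$ has length $\ell$ in the Artin generators, then $\delta^{-\ell}\pre x\pre\delta^\ell$.
Put $z_k=x\wedge\delta^k$. The elements $z_k^{-1}z_{k+1}$ are simple, and
\begin{equation}\label{eq:nf}
x=\delta^{-\ell}\prod_{k=-\ell}^{\ell-1}z_k^{-1}z_{k+1}
\end{equation}
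is the left normal form, once the factors $\delta$ are collected and the trivial factors
are dropped. So it is enough to find the permutation of each $z_k$.

A \emph{frame} is a cut system of $n$ arcs, one from each hole to the outer circle.
Let $b$ be the radial frame. Let $\tilde\Sigma$ be the infinite cyclic cover defined by the
total winding number around the holes, counted in the direction in which $\delta$ rotates,
and let $t$ be its positive deck transformation. The boundary of $\tilde\Sigma$ consists of
$n$ inner lines and $n$ outer lines. The lifts of a frame cut $\tilde\Sigma$ into
\emph{sheets} indexed by $\Z$. Two consecutive sheets meet along one lift of each arc.
The union of all sheets up to a given one is a \emph{lower half}.

Fix a lower half $U$ of $b$, and lift braids so that they fix the outer lines.
Up to isotopies of frames which may slide endpoints, $B_n$ acts transitively on frames, the
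stabilizer of $b$ is generated by $\delta$, and $\delta U=tU$. Hence $x\mapsto xU$ is a
bijection from $B_n$ to the isotopy classes of lower halves. The frontier of $xU$ matches
the inner lines with the outer lines, and this matching determines the permutation of $x$.

\begin{lemma}\label{lem:meet}
\begin{enumerate}
\item[(i)] The intersection of two lower halves in general position consists of one lower
half, denoted by $U'\sqcap U''$, and finitely many disks.
\item[(ii)] $x\pre y$ if and only if $xU\subset yU$ for suitable representatives.
\item[(iii)] If the frames of $xU$ and $yU$ have distinct endpoints and form no bigon, then
$xU\sqcap yU$ represents $(x\wedge y)U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $V=U'\cap U''$ lies in the interior of $tV$. So its frontier is disjoint from
its translates and embeds in $\Sigma$. A circle of the frontier projects to a simple curve
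with total winding number zero, and thus bounds a disk. This disk lies in $V$, because the
complements of $U'$ and $U''$ are connected and unbounded.

Each boundary line meets $V$ in a ray. Orient the frontier with $V$ on its left. As for
$U'$, the endpoints on inner lines are all initial or all terminal, and those on outer lines
are of the other kind. Hence the $n$ arcs of the frontier project to a frame. They separate
the two ends of $\tilde\Sigma$, so they all lie between the same two sheets of that frame.

(ii) The frontier of a lower half between $U$ and $tU$ is a noncrossing matching of the inner
and outer boundary segments of one sheet. Rotating the blocks of a noncrossing partition drags
the arcs of $b$ along the sides of disjoint convex polygons, and gives such a matching. The
matchings are also counted by the Catalan number. So the lower halves between $U$ and $tU$
are exactly the $sU$ with $s$ simple. This proves the forward implication.

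Conversely, let $xU\subset yU$, and put $V_k=yU\sqcap t^kxU$. Then $V_0=xU$, $V_k=yU$ for large
$k$, and $V_k\subset V_{k+1}\subset tV_k$. Each step is thus right multiplication by a simple
element.

(iii) Let $xU\sqcap yU=zU$. By (ii), $z\pre x$ and $z\pre y$. We may take both frames to be
geodesic in a hyperbolic metric with geodesic boundary. Let $w\pre x,y$. Slide the endpoints
of the frontier of $wU$ far down their boundary lines. By (ii), this frontier can then be made
disjoint from the frontier of $xU$, and from that of $yU$, by homotopies fixing endpoints. Its
geodesic representative is therefore disjoint from both. So $wU\subset zU$, and $w\pre z$.
\end{proof}

\begin{theorem}\label{thm:nf}
Given $n$ and a word in the Artin generators of $B_n$, the left normal form in the dual Garside
structure can be computed in $\NC$.
\end{theorem}

\begin{proof}
Let $x$ be the braid and $\ell$ the length of the word. Let $a$ be $xb$ with displaced
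endpoints, and apply Theorem~\ref{thm:chain} to $a$ and $b$. Along a lifted arc of either
frame, the index of the sheet of the other frame changes by the exponent sum of the word read.
Each generator changes the sheet of a point by a bounded amount, and free reduction does not
enlarge the range of partial sums. Hence the two indices differ by $O(\ell)$ at every crossing
point, and all factors of these words have exponent sum $O(\ell)$. By the remark after
Lemma~\ref{lem:list}, we can find where any factor first reaches a prescribed index.

Treat all $k\in[-\ell,\ell]$ in parallel. Let $F$ and $F'$ be the frontiers of $xU$ and $t^kU$,
and let $V=xU\cap t^kU$. Call the points of $F\cap F'$ \emph{corners}, and specify a corner by
its number along its arc of $b$. The frontier of $V$ consists of subarcs of $F$ and of $F'$,
which meet at corners. By Lemma~\ref{lem:meet} and \eqref{eq:nf}, we only need to know how its
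$n$ arcs match the boundary lines.

We list a set of corners which contains all corners on these $n$ arcs. Each of them is an end of
a component $\sigma$ of $F\cap t^kU$. The components with an end on $\partial\tilde\Sigma$ are
found by following $F$ from its endpoints. Suppose that both ends of $\sigma$ are corners. Orient
$\sigma$ with $V$ on its left, let $z$ be its route, and lift $B(z)$ along with $\sigma$. If another
strand of this lifted band lies on $F$ to the left of $\sigma$, then the nearest one bounds, with
$\sigma$ and two subarcs of $F'$, a rectangular component of $V$. So if $\sigma$ lies on one of the
$n$ arcs, it is the leftmost strand of its band that lies on $F$.

The leftmost strand of $B(z)$ contains an extreme segment. Therefore all such $\sigma$ are found as
follows. Choose an extreme segment, and lift it to a sheet of $t^kU$ whose index is $O(\ell)$.
Extend it in both directions until it first meets $F'$, discarding it if it does not. Let $z$ be the
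resulting route. Using the label of $B(z)$ from Proposition~\ref{prop:invert}, find the leftmost
strand of the lifted band that lies on $F$, if there is one. Record its two ends, which are corners.
There are polynomially many choices, and each is handled in $\NC$.

A subarc of $F'$ in the frontier of $V$ has no corner in its interior. So, on the $n$ arcs, it leads
from a recorded corner or an endpoint of $F'$, in the direction of $xU$, to the next recorded corner
or endpoint. Sorting and reachability now give the matching.
\end{proof}

\begin{corollary}\label{cor:sss}
In the dual Garside structure, the gcd and the lcm of two braids, and a super summit conjugate of a
braid together with a conjugator, can be computed in $\NC$.
\end{corollary}

\begin{proof}
We have $x\wedge y=y(y^{-1}x\wedge1)$, and $y^{-1}x\wedge1$ is a partial product in \eqref{eq:nf} for
the braid $y^{-1}x$. Using upper halves in place of lower halves gives the lcm in the same way.

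For $-\ell\le u\le v\le\ell$, consider the commuting lattice automorphisms
$\Phi(h)=x^{-1}h\delta^u$ and $\Psi(h)=xh\delta^{-v}$. The condition
$\delta^u\pre h^{-1}xh\pre\delta^v$ says that $\Phi(h)\pre h$ and $\Psi(h)\pre h$. Put
$$h_N=\bigvee_{0\le i\le N}\bigl(\Phi^i(1)\vee\Psi^i(1)\bigr).$$
Since $\Phi\Psi(h)\pre h$, we have $h_{N+1}=h_N\vee\Phi(h_N)\vee\Psi(h_N)$. So the sequence increases
strictly until it reaches a solution, and it stays below every positive solution. If a solution exists,
there is a positive one of length polynomial in $n$ and $\ell$, because polynomially many cyclings and
decyclings lead to the super summit set~\cite{BKL01}. Hence $h_N$ is a solution for a polynomial $N$.
Compute it along a balanced binary tree, taking normal forms at each node. Test all pairs $(u,v)$ in
parallel, and choose a successful one with $v-u$ minimal.
\end{proof}

\section{Surgery along an arc}
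We return to the setting of \S\ref{sec:core}: $a$ and $b$ are cut systems of $\Sigma$, the words of $a$
in $b$ are given by a program, and $a$ is $K$-free. Let $\beta$ be an arc of $b$. Number the points of
$a\cap\beta$ along $\beta$, and call these numbers \emph{heights}. Let $J_h$ be an initial segment of
$\beta$ containing the first $h$ points.

\begin{definition}
The \emph{pieces of level $h$} are the arcs obtained by cutting $a$ at $a\cap J_h$.
A \emph{ribbon} is the family of all pieces of level $h$ with a given route, up to reversal.
Its \emph{width} is the number of its pieces.
\end{definition}

Each of the two \emph{ends} of a ribbon is an interval of heights on one of the two banks of $J_h$, or
a single endpoint of $a$. Slitting $\Sigma$ along $J_h$ gives a surface which we identify with $\Sigma$,
the banks becoming a small boundary interval at the start of $\beta$. One piece from each ribbon then
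gives a cut system $a(h)$, and $a(0)=a$.

\begin{proposition}\label{prop:surgery}
One can compute in $\NC$ levels $0=h_0<\cdots<h_r=|a\cap\beta|$, the ends and widths of their ribbons,
and a chain formed by the systems $e_i=a(h_i)$, with the following properties.
\begin{enumerate}
\item[(i)] The systems $e_i$ and $e_{i+1}$ are disjoint.
\item[(ii)] If $h_i\le h\le h_{i+1}$, then each arc of $a(h)$ is parallel to an arc of $e_i\cup e_{i+1}$.
Each of the levels $h$ and $h_i$ has at most three ribbons which are not ribbons of the other.
\end{enumerate}
\end{proposition}

\begin{proof}
We first describe a sequential process, and then find all its stages at once.

Start at the top level and descend. At a level $h>0$, let $X$ and $Y$ be the ends containing height $h$
on the two banks, with widths $w_X\ge w_Y$. They belong to different ribbons, since $a$ has no closed
component. A \emph{step} removes the \emph{block} of the top $w_Y$ heights. The ribbon of $Y$ is
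prolonged through that of $X$, and the width of the latter drops by $w_Y$. We say that $X$ wins.
In a tie, the ribbon of $X$ disappears. Nothing else changes.

The other ends of these two ribbons are below the block or on $\partial\Sigma$. So at the new level, the
block is crossed by a single ribbon, once. It follows that (i) and (ii) hold for any two levels within
one step. The exceptional ribbons are those of $X$ and $Y$ and their concatenation, which are three
sides of a triangle. The order of the endpoints of the two disjoint systems is read off from the ends
of the ribbons, and it determines their drawing.

\medskip\noindent
\emph{Claim 1. The number of steps is polynomial in $q$, $K$ and $\log m$.}

At the top level every ribbon contains an extreme segment. So there are at most $q$ ribbons at each
stage, and at most $q$ ties. Divide the other steps into maximal \emph{runs} in which the same end $X$
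wins. Each step moves the losing end next to the other end $X'$ of the winning ribbon.
If $X'$ is on the bank of $X$, the opposite bank loses an end at each step, so the run has at most $2q$
steps. Otherwise the ends above $X'$ are permuted cyclically. Their total width $\delta$ is the amount by
which the winning ribbon shifts heights, so $w_X<K\delta$. Since $w_X$ drops by $\delta$ within $2q$
steps, the run has at most $2qK$ steps.

Consider $s$ consecutive runs with no tie between them. In the $i$-th run, let the width of the winner
drop from $A_i$ to $A_i'$. This winner is the first loser of the next run, so
$A_{i+1}\ge A_{i+1}'+A_i'\ge2(A_{i+1}'A_i')^{1/2}$. The product of all the widths is at most $m^q$, and
during the last $s-1$ runs it is divided by
$$\prod_{i=2}^s\frac{A_i}{A_i'}\ \ge\ 2^{s-1}\Bigl(\frac{A_1'}{A_s'}\Bigr)^{1/2}\ \ge\ 2^{s-1}m^{-1/2}.$$
Hence $s\le1+(q+1)\log_2m$, which proves the claim.

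\medskip
A \emph{record} of an oriented subarc of $a$ is a crossing with $\beta$ which is lower than all its
earlier crossings with $\beta$, not counting its initial point.

\medskip\noindent
\emph{Claim 2. The records of a subarc can be listed in $\NC$ from a program for its route.}

After a crossing in the block of a step at level $h$, the next crossing with $J_h$ is below the block.
So a subarc has at most one record in each block, and Claim~1 bounds the number of records.

The records depend only on the route. Indeed, two passages of a band through $\beta$ in the same
direction differ by a constant height. Two passages in opposite directions occupy disjoint intervals,
for otherwise the route between them would equal its own reverse, which is impossible. Now
Lemma~\ref{lem:list} applies. The least height in an occurrence or a prefix is found from
\eqref{eq:min}, used once for each direction of crossing.

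\medskip\noindent
\emph{Claim 3. At each stage of the process every ribbon contains an extreme segment. If a step ends at
level $h'$, then $h'+1$ is the height of a record of a subarc starting with an extreme segment, traversed
in one of its two directions.}

A ribbon has two edges. Call an edge \emph{pinned} if its piece is outermost, on that side, in the band
of one of its turns. Such a piece contains an extreme segment. At the top level all edges are pinned.
By induction, at each stage all edges are pinned, except possibly the upper edge at one of the two top
ends. Indeed, the upper edge of the prolonged ribbon contains the upper edges at both $X$ and $Y$, and
its lower edge contains the lower edge at $Y$. Only the new upper edge at $X$ can fail to be pinned.
The lower edge at $Y$ is pinned and ends at height $h'+1$, which gives the second assertion.

\medskip
Now list the records in both directions from every extreme segment. For any $h$, they give the pieces of
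level $h$ which contain extreme segments. The ribbon of such a piece consists of the strands of its route
whose ends on $\beta$ have height at most $h$ and whose other crossings with $\beta$ are higher. It is
computed by \eqref{eq:min}. Keep the top level, and each $h$ such that $h+1$ is the height of a listed
record and these ribbons cover both banks of $J_h$. By Claim~3, every stage of the process is kept. So
consecutive levels that are kept lie within one step.
\end{proof}

\section{Reduction systems of mapping classes}
Let $\Sigma$ be $S$ with open neighborhoods of the punctures removed, and write $\chi=\chi(S)$.
We regard the given triangulation $b$ as a cut system. The following facts on the canonical reduction
system $\mathcal R(x)$ are from~\cite{BLM83}. Call a curve \emph{periodic} if a nonzero power of $x$ fixes
it. Then $\mathcal R(x)$ consists of the essential periodic curves that cross no periodic curve. It is
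nonempty exactly when $x$ is neither periodic nor pseudo-Anosov. The first return map to each component of
its complement is periodic or pseudo-Anosov.

Only closed curves matter from now on, so endpoints of arcs may be moved along $\partial\Sigma$. Fix a base
point on each boundary circle, and represent mapping classes so that they permute these points. Chains can
then be reversed, translated by mapping classes and concatenated. To order the endpoints in a concatenation,
slide them without passing a base point until those of each system precede those of the next. This adds
only polynomially many explicit crossings.

An \emph{accessible curve} is a simple closed curve drawn explicitly on a cut system $e$, together with a
chain from $b$ to $e$.

\begin{lemma}\label{lem:tests}
For accessible curves one can compute in $\NC$ the normal coordinates with respect to $b$ and the image under
a given mapping class, and decide whether two curves are isotopic and whether they can be made disjoint.
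\end{lemma}

\begin{proof}
Represent the curve $c$ by a loop $w$ based on $\partial\Sigma$. Theorem~\ref{thm:chain} and
Proposition~\ref{prop:compose} give the words of $w$ and $w^2$ in $b$. They have the form $uvu^{-1}$ and
$uv^2u^{-1}$ with $v$ cyclically reduced. So the differences of their letter counts are the normal
coordinates of $c$. These determine $c$, and show whether it is essential.

The curve $xc$ is drawn on $xe$, which is joined to $b$ through $xb$. If $T_c$ is the Dehn twist about $c$,
then $T_ce$ can be drawn explicitly on $e$. This gives a chain from $b$ through $e$ and $T_ce$ to $T_cb$.
So $T_cc'$ is accessible if $c'$ is, and $c'$ can be made disjoint from $c$ if and only if $T_cc'=c'$.
\end{proof}

The next proposition is proved in \S\ref{sec:proof}.

\begin{proposition}\label{prop:candidates}
Given $x$, one can compute in $\NC$ a list of accessible curves which contains $\mathcal R(x)$.
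\end{proposition}

\begin{theorem}\label{thm:main}
There is an $\NC$ algorithm which, given a punctured surface and a mapping class $x$, decides whether $x$ is
periodic, pseudo-Anosov or neither. In the last case it returns the normal coordinates of a reduction system
of $x$ which contains the canonical reduction system.
\end{theorem}

\begin{proof}
For each edge of $b$, take the essential boundary curves of a neighborhood of the edge and its punctures.
Together these curves fill $S$. A periodic class has order $O(|\chi|)$. So $x$ is periodic if and only if one
of its first $O(|\chi|)$ powers fixes each of these curves. We test this by Lemma~\ref{lem:tests}.

Suppose that $x$ is not periodic. From the list of Proposition~\ref{prop:candidates}, take the essential curves
fixed by some $x^j$ with $1\le j\le3g-3+p$, and add their $x$-orbits. The resulting set $\mathcal P$ is
$x$-invariant, consists of periodic curves, and contains $\mathcal R(x)$. Let $\mathcal C$ be the set of curves
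in $\mathcal P$ that cross no curve of $\mathcal P$. It is an $x$-invariant family of disjoint curves, and it
still contains $\mathcal R(x)$. If $\mathcal C$ is empty, then $x$ is pseudo-Anosov. Otherwise $\mathcal C$ is
the required reduction system. At each of these stages all tests are made in parallel.
\end{proof}

\section{Proof of Proposition~\ref{prop:candidates}}\label{sec:proof}
We use the following theorem of Gadre and Tsai~\cite[Theorem~5.1]{GT11}. On a punctured surface $Y$ of complexity
at least $2$, a pseudo-Anosov class has asymptotic translation length greater than
$1/(18\chi(Y)^2+6|\chi(Y)|)$ on the curve graph. In complexity $1$ the curve graph is the Farey graph, where
there is also a uniform positive lower bound.

\begin{lemma}\label{lem:GT}
There is an absolute constant $C$ with the following property. Let $f$ be pseudo-Anosov on a punctured surface
$Y$, and let $\alpha,\alpha'$ be essential arcs such that $\alpha'$ is disjoint from $f^k\alpha$. If an essential
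curve crosses each of $\alpha$ and $\alpha'$ at most $r$ times, then $k\le C\chi(Y)^2(r+1)$.
\end{lemma}

\begin{proof}
Replace each arc by an essential boundary curve of its neighborhood. Distance in the curve graph is at most linear
in the intersection number. So $f^k$ moves a curve by $O(r+1)$, and this displacement is at least $k$ times the
asymptotic translation length.
\end{proof}

The list is constructed as follows. Let $1\le N\le C'|\chi|^5$, where $C'$ is a large absolute constant, and let
$\beta$ be an arc of $x^Nb$. Apply Theorem~\ref{thm:chain} and Proposition~\ref{prop:surgery}, with $b$ in the
role of $a$ and $x^Nb$ in the role of $b$. Thus $b$ is cut along initial segments of $\beta$, and we obtain a chain
$b=e_0,\ldots,e_r$. Here $q=O(\chi^2)$, independently of $N$, and every level has at most $q+1$ ribbons.

Let $E_i(w,t)$ be the set of arcs of $e_i$ whose ribbons have width greater than $w$ and both ends on $\beta$,
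entirely above height $t$. As $w$ and $t$ vary, only polynomially many sets occur, including the empty set.
Consider each set $H\subset e_i\cup e_{i+1}$ of arcs with both ends on the banks which differs from some $E_i(w,t)$
in at most eight arcs. Join the ends of $H$ by the boundary interval formed by the banks, and push the resulting
graph into the interior. Put the boundary curves of its regular neighborhood on the list. They are drawn explicitly
on $e_i$, so they are accessible, and the whole list is computed in $\NC$.

Let $c\in\mathcal R(x)$. We show that $c$ is on the list. Take $\mathcal R(x)$, $b$ and $x^Nb$ to be geodesic in a
hyperbolic metric with geodesic boundary.

\medskip\noindent
\textsl{Case 1.} The first return map to a component $Y$ adjacent to $c$ is pseudo-Anosov.

Let this map be $f=x^j|_Y$, where $j\le|\chi|$, and regard the boundary circles of $Y$ as punctures. Take $N=jk$,
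where $k$ just exceeds the bound of Lemma~\ref{lem:GT} for $r=4q+8$. Then $N=O(|\chi|^5)$. Choose $\beta$ meeting
$Y$, and let $\beta_1$ be the first component of $\beta\cap Y$. Let the heights on $\beta_1$ be those in $(t,h]$.
Let $W$ be the number of components of $b\cap Y$.

Call a ribbon of level $h$ \emph{heavy} if its width exceeds $2W$. At most $2W$ pieces cross the frontier of $Y$, so
every heavy ribbon has a piece which does not. Let $H$ be the set of heavy ribbons having a piece inside $Y$. A heavy
ribbon with both ends entirely above $t$ belongs to $H$. Conversely, both ends of a ribbon in $H$ meet $(t,h]$, and at
most one end on each bank contains both $t$ and $t+1$. Choose $i$ with $h_i\le h\le h_{i+1}$. By
Proposition~\ref{prop:surgery}~(ii), $H$ corresponds to a subset of $e_i\cup e_{i+1}$ which differs from $E_i(2W,t)$
in at most $2+3+3$ arcs. So it is one of the sets considered.

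Let $G\subset Y$ be the connected graph formed by $\beta_1$, with two short end segments removed, and all pieces of
heavy ribbons that lie inside $Y$. We claim that $G$ \emph{fills} $Y$, that is, no essential curve of $Y$ misses it.
Granting this, each boundary circle of $Y$ is parallel to a boundary curve of a neighborhood of $G$. Parallel pieces
only contribute boundaries of rectangles, so $c$ is one of the curves listed for $H$.

Suppose that $G$ does not fill $Y$. The ribbons that are not heavy have at most $2W(q+1)$ pieces in all. So some
component $\alpha$ of $b\cap Y$ contains at most $2(q+1)$ of them. Up to isotopy, $\beta_1$ and $f^k\alpha$ are both
components of $x^Nb\cap Y$, so they are disjoint. By Lemma~\ref{lem:GT}, $\alpha$ must cross $\beta_1$. Outside $G$
there remain at most $2q+4$ arcs of $\alpha$ and two arcs of $\beta_1$, each with an end on $G$.

Add as many of these arcs to $G$ as possible without filling $Y$, allowing punctures as vertices, and call the result
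$G'$. If all have been added, an essential curve misses $\alpha\cup\beta_1$. Otherwise one more arc makes $G'$ fill.
Then $G'$ does not lie in a disk with at most one puncture, because $Y$ is not a sphere with three or fewer punctures.
As $G'$ is connected and does not fill, its neighborhood has an essential boundary curve. This curve misses $G'$ and
crosses each remaining arc at most twice. In both cases an essential curve crosses each of $\alpha$ and $\beta_1$ at
most $4q+8$ times. This contradicts Lemma~\ref{lem:GT}, and proves the claim.

\medskip\noindent
\textsl{Case 2.} The first return maps to the components adjacent to $c$ are periodic.

Some power $x^j$ with $j=O(|\chi|^3)$ is the identity on these components, up to twisting about their boundary curves.
It twists about $c$ a nonzero number of times, for otherwise some curve crossing $c$ would be periodic. Let $\varphi$
be the deck transformation of $c$, and use the notation of Lemma~\ref{lem:twist}. A lift of $x^j$ commuting with
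$\varphi$ has translation numbers on the two lines which differ by that nonzero integer. So its $k$-th power changes
$\tw$ by at least $k-2$. Take $N=10j$. Then a lift of an arc of $b$ crosses five consecutive $\varphi$-translates of a
lift of an arc $\beta$ of $x^Nb$ which crosses $c$. Thus $b$ has a strand of $z^4$, where $z$ is the cyclic route of
$c$ in $x^Nb$.

Fix a direction of crossing $\beta$. From each passage of $z$ through $\beta$, read one full lap of $z$ or of its
reverse, so as to leave $\beta$ in that direction. Different passages give different routes of the same length, since
$c$ is neither a proper power nor conjugate to its inverse. So their bands start in pairwise disjoint intervals of
heights. In the middle two laps of our strand, each crossing with $\beta$ lies in the interval of its passage.

Take the passage with the lowest interval, and two consecutive occurrences of it in these two laps. Let $h$ be the
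larger of their heights. All crossings with $\beta$ between them are higher than $h$. So the subarc between them is a
piece of level $h$, and closing it up along $\beta$ gives $c$. By Proposition~\ref{prop:surgery}~(ii), it is parallel
to an arc of some $e_i\cup e_{i+1}$. The set consisting of this one arc differs from the empty set in one arc, so it is
among the sets considered. Hence $c$ is on the list, and Proposition~\ref{prop:candidates} is proved. \qed

\end{document}
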